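\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\g}{\mathfrak g}
\nc{\bR}{\mathbf R}
\nc{\bS}{\mathbf S}
\nc{\bT}{\mathbf T}
\nc{\CC}{\mathbb C}
\nc{\Z}{\mathbb Z}
\nc{\N}{\mathbb N}
\nc{\B}{\mathcal B}
\nc{\one}{\mathbf 1}
\nc{\sA}{\mathsf A}
\nc{\sH}{\mathsf H}
\nc{\sJ}{\mathsf J}
\nc{\tY}{\widetilde Y}
\nc{\up}{\uparrow}
\nc{\dn}{\downarrow}
\nc{\ord}{\operatorname{ord}}
\nc{\res}{\operatorname{res}}
\nc{\Res}{\operatorname{Res}}
\nc{\tr}{\operatorname{tr}}
\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\tt arXiv:\nolinkurl{#1}}}

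\title[Traces and highest weights]{Traces and highest weights for truncated shifted Yangians of type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kamnitzer, Tingley, Webster, Weekes and Yacobi proved that the highest weights of a truncated shifted Yangian of type A form a weight set of a product monomial crystal. We give a short proof of their theorem from the defining relations. One inclusion comes from the vanishing of the trace of a commutator. The other comes from a module with a basis of reverse plane partitions. The only result about Yangians that we quote is that Verma modules for the untruncated algebra are non-zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Truncated shifted Yangians and their highest weights}

Let $\g$ be a simply-laced semisimple Lie algebra and let $\lambda \geq \mu$ be dominant coweights. The truncated shifted Yangian $Y^\lambda_\mu(\bR)$ is a quotient of the shifted Yangian $Y_\mu$, depending on a set of parameters $\bR$. These algebras were introduced in \cite{KWWY} in order to quantize slices in the affine Grassmannian.

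The algebra $Y_\mu$ has a Verma module for every tuple $J$ of power series with constant term $1$. Only finitely many of these have a non-zero quotient on which $Y^\lambda_\mu(\bR)$ acts, and the set of such $J$ is denoted $H^\lambda_\mu(\bR)$. Each $J \in H^\lambda_\mu(\bR)$ consists of rational functions, whose zeros and poles can be recorded in a Laurent monomial $y(J)$.

In \cite{KTWWY1}, Kamnitzer, Tingley, Webster, Weekes and Yacobi defined the product monomial crystal $\B(\lambda,\bR)$ by multiplying together fundamental monomial crystals, one for each parameter. Their main theorem is the following.

\begin{Theorem} \label{th:main}
Let $\g = \mathfrak{sl}_n$, let $\lambda \geq \mu$ be dominant coweights, and let $\bR$ be a set of parameters of weight $\lambda$. Then $J \mapsto y(J)$ is a bijection from $H^\lambda_\mu(\bR)$ to $\B(\lambda,\bR)_\mu$.
\end{Theorem}

They state it for integral $\bR$ and remark that it holds for all complex parameters. We treat the complex case directly.

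\subsection{Earlier proofs}

When $\lambda$ is a multiple of the first fundamental coweight, the theorem follows from work of Brundan and Kleshchev \cite{BK}. The proof in \cite{KTWWY1} goes through a presentation of the $B$-algebra of $Y^\lambda_\mu(\bR)$. This requires lifting generalized minors to the Yangian, commuting them past higher generators, and comparing them with quantum determinants. The resulting equations are then solved with the help of graded quiver varieties.

A second proof \cite{KTWWY2} covers all simply-laced types, by means of an equivalence between category $\mathcal O$ and modules over a parity KLRW algebra. Varagnolo and Vasserot \cite{VV} obtain an analogous classification for shifted quantum affine algebras, again using quiver Hecke algebras. Finally, by \cite[\S 8.3]{KTWWY1}, the theorem is a consequence of Nakajima's equivariant version of the Hikita conjecture, for which see the recent preprint \cite{Ope}. That route uses both Coulomb branches and quiver varieties.

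All of these arguments obtain the set of highest weights from a much finer description of the algebra or of its modules.

\begin{Question}
Can one read off $H^\lambda_\mu(\bR)$ directly from the defining relations?
\end{Question}

We will do this in type A. We do not recover the presentation of the $B$-algebra, nor the theorem in types D and E.

\subsection{Outline of the proof}

In a simple highest weight module for $Y^\lambda_\mu(\bR)$, the eigenvalues of the Cartan generators are configurations of finitely many particles, and the lowering operators move one particle down by one step. Take the sum of the generalized eigenspaces along a string of such moves, all starting at the same site. The polar part of the Cartan current at that site acts on this sum by commutators, so it has trace zero. It follows that a pole of order $d$ forces the string to have at least $d+1$ terms (Theorem \ref{th:string}). Applying this once for each box of a Young diagram, we obtain the inequalities which cut out the product monomial crystal. This step replaces the computation of the $B$-algebra in \cite[\S 5]{KTWWY1}.

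For the converse, being a highest weight is a closed condition, so we may take the parameters to be generic. We then write down a module explicitly. The relations among the raising operators and among the lowering operators, including the Serre relations, never have to be checked (Lemma \ref{le:criterion}).

\subsection{Relation to other work}

The description of the crystal by Young diagrams, and the inequalities just mentioned, are due to \cite[\S 6]{KTWWY1}. Our proof of Proposition \ref{pr:regular} is their argument specialized to type A, where the input from quiver varieties reduces to an observation about addable boxes.

Lemmas \ref{le:finite} and \ref{le:step} are versions of standard facts about $\ell$-weights; see \cite[\S 3]{MY}, \cite[Proposition 3.1]{You} and \cite{HZ}. For finite-dimensional modules over quantum affine algebras, the counterpart of Theorem \ref{th:string} follows from the description of $q$-characters by Frenkel and Mukhin \cite{FM}, and descending along strings is the idea behind their algorithm. We do not know a reference for the proof by traces, or for its use in deriving the inequalities.

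The formulas in Section \ref{se:construction} are of Gelfand--Tsetlin type. They are modelled on the difference operators of \cite{GKLO}, and similar modules appear in \cite{FMO} and \cite{GLY}. For a single Young diagram, the simple module with the same highest weight is a chamber module in the sense of \cite{KLLPW}. That paper also uses a reduction to generic parameters, in its construction of coproducts for truncations.

\subsection{Organization of this paper}

Section \ref{se:crystals} contains the combinatorics. In Section \ref{se:yangians}, we recall the algebras and put their relations in a convenient form. Sections \ref{se:traces} and \ref{se:construction} prove the two inclusions, and are independent of each other.

\section{Monomial crystals and Young diagrams} \label{se:crystals}

\subsection{Notation}

From now on $\g = \mathfrak{sl}_n$. Let $I = \{1, \dots, n-1\}$, let $(a_{ij})$ be the Cartan matrix, and write $j \sim i$ if $i,j \in I$ and $|i-j| = 1$. We write
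$$
\lambda = \sum_i \lambda_i \varpi_i, \qquad \mu = \sum_i \mu_i \varpi_i, \qquad \lambda - \mu = \sum_i m_i \alpha_i^\vee,
$$
so that $m_i \in \N = \{0,1,2,\dots\}$ and $\mu_i = \lambda_i - 2m_i + \sum_{j \sim i} m_j$.

A \textbf{site} is a pair $x = (i,k) \in I \times \CC$. We say that $x$ lies in \textbf{column} $i$ at \textbf{height} $\operatorname{Re} k$, and we put $x^\up = (i,k+2)$ and $x^\dn = (i,k-2)$. The sites $(j,k+1)$ and $(j,k-1)$ with $j \sim i$ are the \textbf{upper} and \textbf{lower neighbours} of $x$.

A \textbf{configuration} $\bS$ is a finite multiset of sites, or equivalently a tuple $(S_i)_{i \in I}$ of finite multisets of complex numbers. We regard it as a formal sum of sites and write $\bS(x)$ for the multiplicity of $x$. A \textbf{set of parameters} of weight $\lambda$ is a configuration
$$
\bR = x_1 + \dots + x_N, \qquad x_p = (i_p, c_p),
$$
with $|R_i| = \lambda_i$ for all $i$. We fix one.

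\subsection{The product monomial crystal}

Take a variable $y_x$ for each site, and put
$$
z_{i,k} = \frac{y_{i,k}\, y_{i,k+2}}{\prod_{j \sim i} y_{j,k+1}}, \qquad y_\bR = \prod_x y_x^{\bR(x)}, \qquad z_\bS = \prod_x z_x^{\bS(x)}.
$$
For $x = (i,k)$, the exponent of $y_x$ in $y_\bR z_\bS^{-1}$ is
\begin{equation} \label{eq:ord}
\ord_x(\bS) = \bR(x) - \bS(x) - \bS(x^\dn) + \sum_{j \sim i} \bS(j,k-1).
\end{equation}

The fundamental monomial crystal $\B(\varpi_i,c)$ is the set of monomials generated from $y_{i,c}$ by the Kashiwara operators $\tilde e_j, \tilde f_j$ of \cite[\S 2.2]{KTWWY1}. We only need these operators on a monomial $p$ containing at most one variable from column $j$, with exponent $\pm 1$. If $p$ contains $y_{j,k}$, then $\tilde f_j p = z_{j,k-2}^{-1}\, p$. If $p$ contains $y_{j,k}^{-1}$, then $\tilde e_j p = z_{j,k}\, p$. In the remaining cases the operators give $0$.

The \textbf{product monomial crystal} is the set of products
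$$
\B(\lambda,\bR) = \B(\varpi_{i_1},c_1) \cdots \B(\varpi_{i_N},c_N).
$$
Its subset of monomials of weight $\mu$ is $\B(\lambda,\bR)_\mu$, where $y_{i,k}$ has weight $\varpi_i$. Since $z_{i,k}$ has weight $\alpha_i^\vee$, the monomial $y_\bR z_\bS^{-1}$ has weight $\mu$ exactly when $|S_i| = m_i$ for all $i$.

\subsection{Young diagrams}

Given a site $x = (i,k)$, consider the rectangle of sites
$$
b_{r,s} = (i-r+s,\ k-r-s), \qquad 0 \leq r < i, \quad 0 \leq s < n-i.
$$
A \textbf{diagram with apex} $x$ is a subset $\nu$ of this rectangle, possibly empty, such that $b_{r,s} \in \nu$ implies $b_{r',s'} \in \nu$ for $0 \leq r' \leq r$ and $0 \leq s' \leq s$. So $\nu$ is a Young diagram hanging from $x$. We call its elements boxes and also regard $\nu$ as a configuration.

A site $b$ is \textbf{addable} if $\nu + b$ is a diagram with apex $x$, and \textbf{removable} if $\nu - b$ is one. Our columns are the diagonals of the Young diagram, so each column contains at most one site which is addable or removable.

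For a diagram $\nu$ with apex $x$ and a configuration $\bS$, set
\begin{equation} \label{eq:E}
E_\nu(\bS) = \bS(x) + \sum_{b \in \nu} \ord_b(\bS).
\end{equation}

\begin{Lemma} \label{le:corners}
For a diagram $\nu$ with apex $x$, we have
\begin{align}
y_{x^\up} z_\nu^{-1} &= \prod_{b \text{ addable}} y_{b^\up} \prod_{b \text{ removable}} y_b^{-1}, \label{eq:corners1} \\
E_\nu(\bS) &= \sum_{b \in \nu} \bR(b) + \sum_{b \text{ addable}} \bS(b) - \sum_{b \text{ removable}} \bS(b^\dn). \label{eq:corners2}
\end{align}
\end{Lemma}

\begin{proof}
Define $b_{r,s}$ for all $r,s \in \Z$ by the same formula, and let $\nu_{r,s}$ be $1$ if $b_{r,s} \in \nu$ and $0$ otherwise. Only sites of the form $b = b_{r,s}$ can contribute. By (\ref{eq:ord}), the exponent of $y_{b^\up}$ in $y_{x^\up} z_\nu^{-1}$ and the coefficient of $\bS(b)$ in $E_\nu(\bS)$ are both equal to
$$
\delta_{r,0}\delta_{s,0} - \nu_{r,s} - \nu_{r-1,s-1} + \nu_{r-1,s} + \nu_{r,s-1}.
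$$
This is $1$ if $b$ is addable, $-1$ if $b^\up = b_{r-1,s-1}$ is removable, and $0$ otherwise.
\end{proof}

\begin{Definition}
A configuration $\bS$ is \textbf{decomposable} if $\bS = \nu_1 + \dots + \nu_N$, where $\nu_p$ is a diagram with apex $x_p^\dn$. It is \textbf{regular} if $E_\nu(\bS) \geq 0$ for every diagram $\nu$, with any apex.
\end{Definition}

By (\ref{eq:corners1}), the operators $\tilde f_j$ and $\tilde e_j$ act on $y_{x^\up} z_\nu^{-1}$ by adding and removing a box in column $j$, and give $0$ when this is impossible. Hence $\B(\varpi_i,c)$ consists of the monomials $y_{i,c} z_\nu^{-1}$, where $\nu$ has apex $(i,c-2)$. Taking products gives the following.

\begin{Corollary} \label{co:crystal}
$\B(\lambda,\bR)_\mu$ is the set of monomials $y_\bR z_\bS^{-1}$ such that $\bS$ is decomposable and $|S_i| = m_i$ for all $i$.
\end{Corollary}

\subsection{Regular configurations}

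\begin{Proposition} \label{pr:regular}
Every regular configuration is decomposable.
\end{Proposition}

\begin{proof}
We will remove one site at a time, using the following observation.
\begin{itemize}
\item[$(*)$] If $x \in \bS$, $\ord_{x^\up}(\bS) \geq 0$, and $\bS - x$ is decomposable, then so is $\bS$.
\end{itemize}
Indeed, $\ord_{x^\up}(\bS - x) = \ord_{x^\up}(\bS) + 1 > 0$. So by (\ref{eq:corners1}), $x$ is addable for one of the diagrams in a decomposition of $\bS - x$.

First we show that any configuration $\bS$ with $\ord_{x^\up}(\bS) \geq 0$ for all $x \in \bS$ is decomposable. This is clear if $\bS$ is empty. Otherwise, take $x = (i,k) \in \bS$ of least height. Removing $x$ decreases $\ord$ only at the sites $(j,k-1)^\up$ with $j \sim i$, and $(j,k-1) \notin \bS$. So $\bS - x$ satisfies the same hypothesis, and we conclude by induction on $|\bS|$ and $(*)$.

Now let $\bS$ be regular. By the previous paragraph, we may assume that $\ord_x(\bS) < 0$ for some $x$. Take such an $x$ of greatest height, so that $\ord_{x^\up}(\bS) \geq 0$. If $x$ is addable for a diagram $\nu$, then
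$$
E_\nu(\bS) = E_{\nu + x}(\bS) - \ord_x(\bS) \geq 1.
$$
For the empty diagram with apex $x$, this says that $x \in \bS$. By (\ref{eq:corners2}), removing $x$ from $\bS$ decreases $E_\nu$ only if $x$ is addable for $\nu$, and then only by $1$. Thus $\bS - x$ is regular, and we again conclude by induction and $(*)$.
\end{proof}

\section{Configurations as weights} \label{se:yangians}

\subsection{The shifted Yangian}

The Yangian of $\g$ has generators $E_i^{(r)}, F_i^{(r)}, H_i^{(r)}$ for $i \in I$ and $r \geq 1$. Put $H_i^{(0)} = 1$. The $H_i^{(r)}$ commute with each other, $[E_i^{(r)}, F_j^{(s)}] = \delta_{ij} H_i^{(r+s-1)}$, and for $r \geq 0$ and $s \geq 1$,
\begin{align*}
[H_j^{(r+1)}, E_i^{(s)}] - [H_j^{(r)}, E_i^{(s+1)}] &= \tfrac{a_{ij}}{2} \big( H_j^{(r)} E_i^{(s)} + E_i^{(s)} H_j^{(r)} \big), \\
[H_j^{(r+1)}, F_i^{(s)}] - [H_j^{(r)}, F_i^{(s+1)}] &= -\tfrac{a_{ij}}{2} \big( H_j^{(r)} F_i^{(s)} + F_i^{(s)} H_j^{(r)} \big).
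\end{align*}
There are also relations among the $E$'s alone and among the $F$'s alone, whose form will not matter. The \textbf{shifted Yangian} $Y_\mu$ is the subalgebra generated by the $E_i^{(r)}$, the $H_i^{(r)}$, and the $F_i^{(r)}$ with $r > \mu_i$.

We rescale the spectral parameter to avoid factors of $\frac12$. Write $H_i(u) = \sum_{r \geq 0} H_i^{(r)} u^{-r}$ and set
$$
\sH_i(u) = u^{\mu_i} H_i(u/2), \qquad e_i[t^r] = 2^r E_i^{(r+1)}, \qquad f_i[t^r] = 2^{r+\mu_i+1} F_i^{(r+\mu_i+1)}.
$$
By linearity, this defines $e_i[g]$ and $f_i[g]$ for all $g \in \CC[t]$. Summing the last relation above over $r$ gives
$$
\sH_j(u)\, f_i[(u-t+a_{ij})g] = f_i[(u-t-a_{ij})g]\, \sH_j(u),
$$
and similarly for $e_i$. So if we put
$$
\zeta_{ij}(u) = \frac{u - a_{ij}}{u + a_{ij}}
$$
and expand $\zeta_{ij}(u-t)^{\pm 1}$ in $\CC[t][[u^{-1}]]$, the relations that we listed become
\begin{gather}
[\sH_i(u), \sH_j(v)] = 0, \label{eq:HH} \\
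\begin{aligned}
\sH_j(u)\, f_i[g] &= f_i[\zeta_{ij}(u-t)\, g]\, \sH_j(u), \\
\sH_j(u)\, e_i[g] &= e_i[\zeta_{ij}(u-t)^{-1} g]\, \sH_j(u),
\end{aligned} \label{eq:HF} \\
\big[ e_i[g], f_j[h] \big] = \delta_{ij} \res \big( g(u) h(u) \sH_i(u) \big). \label{eq:EF}
\end{gather}
Here $\res$ denotes the coefficient of $u^{-1}$. Rational functions are always expanded at $u = \infty$, so for them $\res$ is the sum of the residues at all finite poles.

\subsection{The truncation}

Define series $\sA_i(u) = u^{m_i} \big( 1 + \sum_{s \geq 1} 2^s A_i^{(s)} u^{-s} \big)$, with coefficients in the subalgebra generated by the $H_j^{(r)}$, by
\begin{equation} \label{eq:A}
\sH_i(u) = R_i(u)\, \frac{\prod_{j \sim i} \sA_j(u-1)}{\sA_i(u)\, \sA_i(u-2)}, \qquad \text{where } R_i(u) = \prod_{c \in R_i} (u-c).
\end{equation}
This is the equation of \cite[\S 3.2]{KTWWY1} with $u$ replaced by $u/2$. Since the Cartan matrix is invertible, it can be solved uniquely, one order at a time, and each $A_i^{(s)}$ is a polynomial in the $H_j^{(r)}$ and $c_1, \dots, c_N$.

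The \textbf{truncated shifted Yangian} $Y^\lambda_\mu(\bR)$ is the quotient of $Y_\mu$ by the two-sided ideal generated by the $A_i^{(s)}$ with $s > m_i$. Its modules are the $Y_\mu$-modules on which every $\sA_i(u)$ acts as a polynomial in $u$.

Substituting $\prod_k (u-k)^{\bS(j,k)}$ for each $\sA_j(u)$ in the right-hand side of (\ref{eq:A}) gives
$$
\sJ_i^\bS(u) = \prod_k (u-k)^{\ord_{(i,k)}(\bS)}.
$$
This makes sense for any integer combination $\bS$ of sites whose coefficients in each column $j$ add up to $m_j$. By the uniqueness in (\ref{eq:A}), the functions $\sJ_i^\bS$ determine $\bS$.

For a site $x = (i,k)$, let $\beta_x = x - x^\dn$. Subtracting $\beta_x$ from a configuration moves one particle from $x$ down to $x^\dn$. It multiplies the value of $\sA_i(u)$ by $(u-k+2)/(u-k)$, and hence
\begin{equation} \label{eq:move}
\sJ_j^{\bS - \beta_x}(u) = \zeta_{ij}(u-k)\, \sJ_j^\bS(u).
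\end{equation}

\subsection{Verma modules}

Let $J = (J_i(u))_{i \in I}$, with $J_i(u) \in 1 + u^{-1}\CC[[u^{-1}]]$. A \textbf{highest weight module} of weight $J$ is a module generated by a non-zero vector $\one$ with $e_i[g] \one = 0$ and $H_i(u) \one = J_i(u) \one$ for all $i$ and $g$. The Verma module $M_\mu(J)$ is the $Y_\mu$-module presented by these relations. The one fact that we quote is the following consequence of the PBW theorem \cite[Proposition 3.11]{KWWY}:
\begin{equation} \label{eq:PBW}
M_\mu(J) \neq 0 \quad \text{for every } J.
\end{equation}

By definition, $H^\lambda_\mu(\bR)$ is the set of $J$ for which $M^\lambda_\mu(J,\bR) = Y^\lambda_\mu(\bR) \otimes_{Y_\mu} M_\mu(J)$ is non-zero. If $J_i(u) = u^{-\mu_i} \prod_k (u - \frac{k}{2})^{n_{i,k}}$ for all $i$, then $y(J) = \prod_{i,k} y_{i,k}^{n_{i,k}}$. This monomial determines $J$.

For a configuration $\bS$ with $|S_i| = m_i$, define $J^\bS$ by $u^{\mu_i} J^\bS_i(u/2) = \sJ_i^\bS(u)$, so that
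\begin{equation} \label{eq:yJ}
y(J^\bS) = y_\bR z_\bS^{-1}.
\end{equation}
Every $J \in H^\lambda_\mu(\bR)$ has this form: take $S_i$ to be the roots of the eigenvalue of $\sA_i(u)$ on $\one$.

\subsection{A criterion for highest weights}

Let $\tY$ be the algebra with the same generators as $Y_\mu$, subject only to (\ref{eq:HH})--(\ref{eq:EF}). It surjects onto $Y_\mu$, and (\ref{eq:A}) defines elements $A_i^{(s)} \in \tY$.

These relations suffice to write any element of $\tY$ as a combination of words in which the $f$'s come first, then the $H$'s, then the $e$'s. Thus a highest weight $\tY$-module $V$ is the sum of the subspaces $V_d$ spanned by products of $d$ lowering operators applied to $\one$. By (\ref{eq:HF}) we have $[H_j^{(1)}, f_i[g]] = -a_{ij} f_i[g]$, so the $V_d$ are eigenspaces, with distinct eigenvalues, for a linear combination of the $H_j^{(1)}$. Hence $V = \bigoplus_{d \geq 0} V_d$, and a submodule is proper exactly when it lies in $V_{>0}$. In particular, $V$ has a unique simple quotient.

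\begin{Lemma} \label{le:criterion} \mbox{}
\begin{enumerate}
\item If there is a highest weight $\tY$-module of weight $J$ on which every $\sA_i(u)$ acts as a polynomial, then $J \in H^\lambda_\mu(\bR)$.
\item The condition $J \in H^\lambda_\mu(\bR)$ is equivalent to a system of polynomial equations in $c_1, \dots, c_N$ and the coefficients of $J$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $K \subset \tY$ be the ideal spanned by the elements $X = X' A_i^{(s)} X''$, where $s > m_i$ and $X', X''$ are words in the generators. Let $V$ be any highest weight $\tY$-module of weight $J$. The submodule $KV = K\one$ is proper if and only if the component of $X\one$ in $V_0 = \CC\one$ vanishes for all such $X$. By reordering $X$ as above, we see that this component is a polynomial in $c_1, \dots, c_N$ and the coefficients of $J$, and that it does not depend on $V$.

By (\ref{eq:PBW}) we may take $V = M_\mu(J)$, for which $V/KV = M^\lambda_\mu(J,\bR)$. So these polynomials vanish if and only if $J \in H^\lambda_\mu(\bR)$, which proves (2). For a module as in (1) we have $KV = 0$, so they do vanish.
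\end{proof}

\section{From highest weights to the crystal} \label{se:traces}

Our aim in this section is the following result.

\begin{Theorem} \label{th:necessary}
If $J^\bS \in H^\lambda_\mu(\bR)$, then $\bS$ is regular.
\end{Theorem}

Fix such an $\bS$, and let $V$ be the simple quotient of $M^\lambda_\mu(J^\bS,\bR)$.

\subsection{Weight spaces}

\begin{Lemma} \label{le:finite}
Each $V_d$ is finite-dimensional, and there is a non-zero $q_d \in \CC[t]$ such that $f_i[q_d\, g] V_d = 0$ for all $i$ and $g$.
\end{Lemma}

\begin{proof}
We use induction on $d$, starting from $V_{-1} = 0$ and $q_{-1} = 1$. We have $V_0 = \CC\one$, and for $d > 0$ the space $V_d$ is the sum of the $f_i[t^r] V_{d-1}$ with $r < \deg q_{d-1}$. So $V_d$ is finite-dimensional.

By (\ref{eq:A}), each $\sH_i(u)$ acts on $V_d$ by a matrix of rational functions. Let $q_d$ be a non-zero multiple of $q_{d-1}$ which clears all of their denominators. For $v \in V_d$, relation (\ref{eq:EF}) gives
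$$
e_j[h] f_i[q_d\, g] v = f_i[q_d\, g] e_j[h] v + \delta_{ij} \res(h\, g\, q_d\, \sH_i) v = 0.
$$
So $f_i[q_d\, g] v$ generates a submodule contained in $V_{>0}$, which is zero since $V$ is simple.
\end{proof}

For a configuration $\bT$, let $V_\bT$ be the joint generalized eigenspace on which each $\sA_i(u)$ has eigenvalue $\prod_{k \in T_i} (u-k)$. By Lemma \ref{le:finite}, $V = \bigoplus_\bT V_\bT$. We call $\bT$ a \textbf{weight} of $V$ if $V_\bT \neq 0$, and we set $V_\bT = 0$ if $\bT$ has a negative multiplicity. The only eigenvalue of $\sH_i(u)$ on $V_\bT$ is $\sJ_i^\bT(u)$. In particular $V_\bT$ lies in a single $V_d$, and so is finite-dimensional.

\begin{Lemma} \label{le:step}
Let $\phi[g] : V_\bT \to V_{\bT'}$ be the component of $f_i[g]$ between two weight spaces, and suppose that it is non-zero for some $g$. Then $\bT' = \bT - \beta_{(i,k)}$ for some $k \in \CC$, and $\phi$ vanishes on the multiples of some power of $t-k$.
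\end{Lemma}

\begin{proof}
Let $q$ generate the largest ideal of $\CC[t]$ on which $\phi$ vanishes. It is non-zero by Lemma \ref{le:finite}, and non-constant by hypothesis. Let $k$ be any root of $q$ and put $g = q/(t-k)$. Then $\phi[hg] = h(k)\phi[g]$ for all $h$, so $\phi[g] \neq 0$ by the choice of $q$. Relation (\ref{eq:HF}) now gives
$$
\sH_j(u)\, \phi[g] = \zeta_{ij}(u-k)\, \phi[g]\, \sH_j(u).
$$
Comparing eigenvalues, we get $\sJ_j^{\bT'}(u) = \zeta_{ij}(u-k) \sJ_j^\bT(u)$ for all $j$. By (\ref{eq:move}), $\bT' = \bT - \beta_{(i,k)}$. This equation determines $k$, so $q$ has no other root.
\end{proof}

Since $V$ is generated from $\one$ by lowering operators, every weight has the form
\begin{equation} \label{eq:cone}
\bT = \bS - \sum_x v_x(\bT)\, \beta_x, \qquad v_x(\bT) \in \N.
\end{equation}
The coefficients are unique, because the $\beta_x$ are linearly independent.

\subsection{The trace along a string}

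\begin{Theorem} \label{th:string}
Let $\bT$ be a weight of $V$, and let $x$ be a site with $\ord_x(\bT) < 0$. Then
$$
\chi(\xi) = \sum_{l \in \Z} \dim V_{\bT - l\beta_x}\ \xi^l
$$
is a Laurent polynomial divisible by $(1+\xi)^{-\ord_x(\bT)}$.
\end{Theorem}

\begin{proof}
Write $x = (i,k)$ and let $W = \bigoplus_l V_{\bT - l\beta_x}$. Only the terms with $-\bT(x^\dn) \leq l \leq \bT(x)$ can be non-zero, so $W \subset V_{\leq D}$ for some $D$. Let $P$ be the projection onto $W$ along the other weight spaces.

By Lemma \ref{le:step}, there is a polynomial $q$ with $q(k) \neq 0$ such that
$$
f_i[qg]\, V_{\bT'} \subset V_{\bT' - \beta_x}
$$
for all $g$ and each of the finitely many weights $\bT'$ occurring in $V_{\leq D}$. Then $f_i[qg]$ preserves $W$, and it commutes with $P$ on $V_{\leq D}$. So (\ref{eq:EF}) gives an equality of operators on $W$,
$$
\res \big( g(u) q(u) \sH_i(u) \big) = \big[ P e_i[1],\, f_i[qg] \big].
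$$
The right-hand side has trace zero. As $g$ is arbitrary, $q(u) \tr_W \sH_i(u)$ is a polynomial, and therefore $\tr_W \sH_i(u)$ has no pole at $u = k$.

On the other hand, (\ref{eq:move}) shows that
$$
\tr_W \sH_i(u) = \sJ_i^\bT(u)\ \chi\Big( \frac{u-k-2}{u-k+2} \Big).
$$
The first factor has a pole of order $-\ord_x(\bT)$ at $u = k$. The argument of $\chi$ is a M\"obius transformation taking $k$ to $-1$, so $\chi$ vanishes to at least this order at $-1$.
\end{proof}

\subsection{The inequalities}

\begin{proof}[Proof of Theorem \ref{th:necessary}]
We prove the following statement by induction on $|\nu|$. The theorem is the case $\bT = \bS$.
\begin{quote}
If $\bT$ is a weight of $V$ with $v_b(\bT) = 0$ for all $b \in \nu$, then $E_\nu(\bT) \geq 0$.
\end{quote}
If $\nu$ is empty with apex $x$, then $E_\nu(\bT) = \bT(x) \geq 0$.

Otherwise, choose a removable box $b$ and let $\nu' = \nu - b$. Let $l \geq 0$ be maximal such that $\bT - l\beta_b$ is a weight. Since $v_b(\bT) = 0$, equation (\ref{eq:cone}) shows that the series $\chi$ attached to $\bT$ and $b$ has no negative powers. So it is a polynomial of degree $l$, and Theorem \ref{th:string} gives
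$$
l \geq -\ord_b(\bT).
$$
(This is automatic if $\ord_b(\bT) \geq 0$.) The box $b$ is addable for $\nu'$, and no other site in its column is addable or removable for $\nu'$. Thus $E_{\nu'}(\bT - l\beta_b) = E_{\nu'}(\bT) - l$ by (\ref{eq:corners2}). The inductive hypothesis applies to $\nu'$ and $\bT - l\beta_b$, so
$$
E_\nu(\bT) = E_{\nu'}(\bT) + \ord_b(\bT) \geq E_{\nu'}(\bT) - l = E_{\nu'}(\bT - l\beta_b) \geq 0.
$$
This completes the induction.
\end{proof}

\subsection{Example: $\g = \mathfrak{sl}_3$}

Suppose that $x_1 = (1,0)$ and that the other parameters have large height. Let us see directly why
$$
\bS = (1,-2) + (2,-3) + (1,-4)
$$
cannot be a highest weight. As $\ord_{(1,-2)}(\bS) = -1$, Theorem \ref{th:string} would force $\bT = (2,-3) + 2\,(1,-4)$ to be a weight too. Now $\ord_{(2,-1)}(\bT) = -1$, so the string through $\bT$ at $(2,-1)$ needs a second term. But $\bT$ has no particle at $(2,-1)$ to move down, and moving its particle at $(2,-3)$ up would contradict (\ref{eq:cone}).

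\section{From the crystal to highest weights} \label{se:construction}

We now turn to the other inclusion.

\begin{Theorem} \label{th:sufficient}
If $\bS = \nu_1 + \dots + \nu_N$ is decomposable and $|S_i| = m_i$ for all $i$, then $J^\bS \in H^\lambda_\mu(\bR)$.
\end{Theorem}

\subsection{Reduction to generic parameters}

Keep the shapes of the diagrams fixed and let $(c_1, \dots, c_N) \in \CC^N$ vary, translating $\nu_p$ along with $c_p$. The coefficients of $J^\bS$ are polynomials in the $c_p$. By Lemma \ref{le:criterion}(2), the set of parameters for which Theorem \ref{th:sufficient} holds is closed. It therefore suffices to treat the dense set where
\begin{equation} \label{eq:generic}
c_p - c_{p'} \notin \Z \quad \text{for all } p \neq p'.
\end{equation}
We assume this until the end of the proof of Theorem \ref{th:sufficient}. The diagrams are then disjoint, so $\bS$ is a set of boxes. Let $C_i$ be the set of those in column $i$, with $C_0 = C_n = \emptyset$.

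\subsection{Reverse plane partitions}

A \textbf{reverse plane partition} is a function $\pi : \bS \to \N$ such that $\pi(b') \geq \pi(b)$ whenever $b'$ is a lower neighbour of $b$. The set $\mathcal P$ of these is closed under pointwise minimum and maximum. We write $\pi \pm b$ for the result of changing $\pi(b)$ by $\pm 1$.

Given $\pi \in \mathcal P$, move each box $b = (i,k)$ down to $(i, w_b)$, where
$$
w_b = w_b(\pi) = k - 2\pi(b).
$$
Let $\sJ_i^\pi$ be the rational functions of the resulting configuration:
\begin{equation} \label{eq:Jpi}
\sJ_i^\pi(u) = R_i(u)\, \frac{\prod_{b \in C_{i-1} \cup C_{i+1}} (u - w_b - 1)}{\prod_{b \in C_i} (u - w_b)(u - w_b - 2)}.
\end{equation}
We order each coset of $\Z$ in $\CC$ by real part. Then $w_{b'} + 1 \leq w_b$ when $b'$ is a lower neighbour of $b$, with equality exactly when $\pi(b') = \pi(b)$. In particular, $w$ strictly decreases down each column of each diagram. Together with (\ref{eq:generic}), this shows that the numbers $w_b$ for $b \in C_i$ are distinct.

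\begin{Lemma} \label{le:poles}
The poles of $\sJ_i^\pi$ are simple. They are, without repetition, the numbers $w_b$ for $b \in C_i$ with $\pi + b \in \mathcal P$, and the numbers $w_b + 2$ for $b \in C_i$ with $\pi - b \in \mathcal P$.
\end{Lemma}

\begin{proof}
By (\ref{eq:generic}), we may consider separately the factors of (\ref{eq:Jpi}) which come from one diagram $\nu_p$ and its parameter. Let $b_1, \dots, b_m$ be the boxes of $\nu_p$ in column $i$, from top to bottom, and put $w_r = w_{b_r}$. There is nothing to prove if $m = 0$.

For $0 \leq r \leq m$, let $\Gamma_r$ be the multiset of numbers $w_b + 1$, where $b$ runs over the boxes of $\nu_p$ which are lower neighbours of $b_r$ or upper neighbours of $b_{r+1}$. If $b_1$ is the apex, put $\Gamma_0 = \{c_p\}$ instead. Our factors can be grouped as
$$
\frac{\prod_{\gamma \in \Gamma_0} (u - \gamma)}{u - w_1 - 2} \cdot \prod_{r=1}^{m-1} \frac{\prod_{\gamma \in \Gamma_r} (u - \gamma)}{(u - w_r)(u - w_{r+1} - 2)} \cdot \frac{\prod_{\gamma \in \Gamma_m} (u - \gamma)}{u - w_m}.
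$$
Set $w_0 = +\infty$ and $w_{m+1} = -\infty$. All the roots appearing in the $r$th fraction lie in the interval $[w_{r+1} + 2,\, w_r]$. These intervals are disjoint, so there is no cancellation between different fractions. For $0 < r < m$, the diagram contains both upper neighbours of $b_{r+1}$, so $|\Gamma_r| = 2$. Hence if $w_r = w_{r+1} + 2$, the $r$th fraction equals $1$.

Thus in all cases the poles of the $r$th fraction are simple, and they are the finite endpoints of its interval which do not belong to $\Gamma_r$. Finally, $w_r \notin \Gamma_r$ says exactly that $\pi + b_r \in \mathcal P$, and $w_{r+1} + 2 \notin \Gamma_r$ says exactly that $\pi - b_{r+1} \in \mathcal P$.
\end{proof}

\subsection{Construction of the module}

Suppose that $b \in C_i$ and that $\pi, \pi + b \in \mathcal P$. With all $w$'s evaluated at $\pi$, put
\begin{align*}
\varphi(\pi,b) &= \frac{\prod_{a \in C_{i+1}} (w_b - w_a - 1)}{\prod_{a \in C_i \smallsetminus b} (w_b - w_a)}, \\
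\psi(\pi,b) &= -\frac{R_i(w_b)}{2} \cdot \frac{\prod_{a \in C_{i-1}} (w_b - w_a - 1)}{\prod_{a \in C_i \smallsetminus b} (w_b - w_a - 2)}.
\end{align*}
The denominators are non-zero, because the $w$'s in column $i$ are distinct both for $\pi$ and for $\pi + b$. We have
\begin{equation} \label{eq:residue}
\varphi(\pi,b)\, \psi(\pi,b) = \Res_{u = w_b} \sJ_i^\pi(u) = -\Res_{u = w_b} \sJ_i^{\pi + b}(u).
\end{equation}
The first equality is read off from (\ref{eq:Jpi}), and the second follows from (\ref{eq:move}) since $\zeta_{ii}(0) = -1$. By Lemma \ref{le:poles}, this number is non-zero.

\begin{proof}[Proof of Theorem \ref{th:sufficient}]
Take a vector space with basis $\{v_\pi\}_{\pi \in \mathcal P}$ and define
\begin{align*}
\sH_i(u)\, v_\pi &= \sJ_i^\pi(u)\, v_\pi, \\
f_i[g]\, v_\pi &= \sum_{b \in C_i,\ \pi + b \in \mathcal P} g\big(w_b(\pi)\big)\, \varphi(\pi,b)\, v_{\pi + b}, \\
e_i[g]\, v_\pi &= \sum_{b \in C_i,\ \pi - b \in \mathcal P} g\big(w_b(\pi) + 2\big)\, \psi(\pi - b, b)\, v_{\pi - b}.
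\end{align*}
We claim that this is a $\tY$-module. Relation (\ref{eq:HH}) is clear, and (\ref{eq:HF}) follows from (\ref{eq:move}). We check (\ref{eq:EF}) by computing the matrix entries of $\big[ e_i[g], f_j[h] \big]$.

\textbf{Case 1, diagonal entries:} These vanish unless $i = j$. If $i = j$, then by (\ref{eq:residue}) the entry at $v_\pi$ is
$$
\sum_{b \in C_i,\ \pi + b \in \mathcal P} \Res_{u = w_b} (gh\, \sJ_i^\pi) \ + \sum_{b \in C_i,\ \pi - b \in \mathcal P} \Res_{u = w_b + 2} (gh\, \sJ_i^\pi).
$$
By Lemma \ref{le:poles}, this equals $\res(gh\, \sJ_i^\pi)$, as required.

\textbf{Case 2, off-diagonal entries:} The only entries to consider go from $v_{\pi + a}$ to $v_{\pi + b}$, where $a \in C_i$ and $b \in C_j$ are distinct and $\pi + a, \pi + b \in \mathcal P$. The minimum $\pi$ and the maximum $\pi + a + b$ then also lie in $\mathcal P$. With $w$ evaluated at $\pi$, the entry is
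$$
g(w_a) h(w_b) \big( \varphi(\pi + a, b)\, \psi(\pi + b, a) - \varphi(\pi,b)\, \psi(\pi,a) \big).
$$
Putting $\delta = w_b - w_a$, we see from the definitions that
$$
\frac{\varphi(\pi + a, b)}{\varphi(\pi,b)} = \frac{\psi(\pi,a)}{\psi(\pi + b, a)} =
\begin{cases}
\delta/(\delta+2) & \text{if } i = j, \\
(\delta+1)/(\delta-1) & \text{if } i = j+1, \\
1 & \text{otherwise.}
\end{cases}
$$
So the entry vanishes, and the claim is proved.

By the uniqueness in (\ref{eq:A}), $\sA_i(u)$ acts on $v_\pi$ by the polynomial $\prod_{b \in C_i} (u - w_b)$. The vector $v_0$ attached to $\pi = 0$ generates a highest weight submodule of weight $J^\bS$. Now Lemma \ref{le:criterion}(1) shows that $J^\bS \in H^\lambda_\mu(\bR)$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Every element of $H^\lambda_\mu(\bR)$ is $J^\bS$ for a configuration $\bS$ with $|S_i| = m_i$. By Theorem \ref{th:necessary} and Proposition \ref{pr:regular}, this $\bS$ is decomposable. By Theorem \ref{th:sufficient}, every decomposable $\bS$ with $|S_i| = m_i$ occurs. So by (\ref{eq:yJ}) and Corollary \ref{co:crystal}, the injective map $J \mapsto y(J)$ has image $\B(\lambda,\bR)_\mu$.
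\end{proof}

\begin{Remark}
Dominance of $\mu$ was used only to define $Y_\mu$ as a subalgebra of the Yangian. The shifted Yangians of \cite{FKPRW} are defined for every coweight $\mu$, and they satisfy (\ref{eq:HH})--(\ref{eq:EF}) and the PBW theorem. So the proof also applies to their quotients by the elements $A_i^{(s)}$ with $s > m_i$.
\end{Remark}

\end{document}
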